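\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mst}{Theorem}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\sR{\mathsf{R}}
\def\t{{\bf t}}
\def\s{{\bf s}}
\def\one{{\bf 1}}
\def\d{\partial}
\def\ep{\epsilon}
\def\vs{\varsigma}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}

\begin{document}

\title[ADE-Toda hierarchies in every odd dimension]{Gromov--Witten theory of flips and ADE-Toda hierarchies in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

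\begin{abstract}
Milanov, Shen and Tseng proved that the total descendant potential of a Fano orbifold curve $X$ is a tau-function of a Kac--Wakimoto hierarchy, the ADE-Toda hierarchy. We extend their theorem to projective targets of every odd dimension. The same Hirota quadratic equations hold for a $(2r+1)$-dimensional orbifold that becomes a minimal model after a flip over $X$ with normal bundle $\cO(-1)^{\oplus r}$ and suitable isotropy. The case $r=0$ is the original theorem, and $r=1$ is the blow-up of a minimal threefold along $X$. We also prove that blowing up an ADE configuration of rational curves on a smooth minimal threefold gives a tau-function of the homogeneous Kac--Wakimoto hierarchy of the same type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{W,Ko}, the Gromov--Witten (GW) invariants of a point form a tau-function of the KdV hierarchy. The Toda hierarchy plays this role for $\PP^1$ \cite{OP}, and its bigraded version does so for $\PP^1$ with two orbifold points \cite{MT,CvdL}. Building on the method of \cite{GM}, Milanov, Shen and Tseng \cite{MST} treated all Fano orbifold curves. They showed that the total descendant potential satisfies the Hirota quadratic equations (HQEs) of a Kac--Wakimoto hierarchy of type ADE. Later, Cheng and Milanov \cite{ChM} added the logarithmic flows in type $D$, and Milanov \cite{Mi} found HQEs for the elliptic orbifold lines with three orbifold points.

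All these targets have dimension at most one. The lack of examples in higher dimension is pointed out in the introduction of \cite{MST}, where Brini's work \cite{Br} on the equivariant theory of a local curve is given as evidence that they should exist. We show that the theorem of \cite{MST} is the first in a series of theorems, one for each odd dimension. The targets are compact, their GW theory is non-equivariant, and the hierarchy is unchanged. We do not assume that their quantum cohomology is semi-simple.

\subsubsection{The ADE-Toda hierarchy}
An orbifold is a smooth Deligne--Mumford stack over $\C$ with trivial generic stabilizer. For a projective orbifold $Y$ let $H(Y)$ be its Chen--Ruan cohomology, graded by complex degree. The total descendant potential is
\[
\cD_Y(\hbar;\t)=\exp\sum_{g,n,\beta}\hbar^{g-1}\frac{Q^\beta}{n!}\langle \t(\psi_1),\dots,\t(\psi_n)\rangle_{g,n,\beta},\qquad \t(z)=\sum_{\ell\ge0}t_\ell z^\ell .
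\]
Here $\beta$ runs over numerical curve classes, and the variables $t_\ell$ take values in the even part of $H(Y)$.

Let $X=\PP^1_{a_1,a_2,a_3}$, with $\chi=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0$. A basis of $H(X)$ consists of $\one$, the point class $P$, and the twisted classes $\phi_{k,p}$ of degree $p/a_k$, $0<p<a_k$. Attaching three legs of types $A_{a_k-1}$ to one node gives the Dynkin diagram of a simple Lie algebra $\mathfrak g$. Let $\cV$ be the basic representation of $\widehat{\mathfrak g}$. The Kac--Wakimoto hierarchy \cite{KW} is the equation
\begin{equation}\label{hqe}
\Big(\sum_{i}\sum_{m\in\Z}e_i\lambda^m\otimes e^i\lambda^{-m}+\mathsf K\otimes \mathsf d+\mathsf d\otimes \mathsf K\Big)\,\tau\otimes\tau=0
\end{equation}
for $\tau$ in the completion of $\cV$. Here $e_i,e^i$ are dual bases of $\mathfrak g$, $\mathsf K$ is the central element, and the degree operator $\mathsf d$ kills the vacuum.

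Let $\sigma_b$ be the product of the Coxeter elements of the three legs, and let $\kappa$ be the order of its lift to $\mathfrak g$. In the $\sigma_b$-twisted realization of $\cV$, normalized as in \cite[Section 4]{MST}, $\tau$ is a sequence $(\tau_n)_{n\in\Z}$ of functions of variables $y_{i,\ell}$, where $\phi_i\in\{P,\phi_{k,p}\}$ and $\ell\ge0$. Put
\[
y_{i,\ell}=\frac{\kappa^{1-\deg\phi_i}}{\sqrt{\kappa\nu_i}}\;\frac{t^i_\ell/\ep}{m_i(m_i+\kappa)\cdots(m_i+\ell\kappa)},\qquad m_i=\kappa\deg\phi_i,
\]
where $\nu_i=\chi$ for $P$ and $\nu_i=a_k$ for $\phi_{k,p}$. We say that a function $\cZ(\t)$ on $H(X)[z]$ \emph{solves the ADE-Toda hierarchy of $X$ with parameters $(\ep,Q_X)$} if
\[
\tau_n=(\kappa^\chi Q_X)^{n^2/2}\,\cZ(\t+n\ep\one)
\]
satisfies \eqref{hqe}. The result that we generalize, and also use, is the following.

\begin{mst}[{\cite[Theorem 1]{MST}}]
The potential $\cD_X(\ep^2;\t)$, with Novikov variable $Q_X$, solves the ADE-Toda hierarchy of $X$ with parameters $(\ep,Q_X)$.
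\end{mst}

\subsubsection{Flips over a Fano orbifold curve}
Let $Y$ be a projective orbifold of dimension $2r+1$ and $j:Z\hookrightarrow Y$ a closed suborbifold. Let $\widetilde Y$ be the blow-up of $Y$ along $Z$, with exceptional divisor $E$. We make three assumptions.
\begin{itemize}
\item[(F1)] $Z=\PP(V)$ is the bundle of lines in a vector bundle $V$ of rank $r+1$ on $X$, and its normal bundle is $N=\cO(-1)^{\oplus r}$. The stabilizer of each $x\in X$ acts on $V_x$ as it does on $T^*_xX\oplus\C^r$.
\item[(F2)] Some morphism from $Y$ to a projective variety contracts exactly the curves in the fibers of $Z\to X$.
\item[(F3)] $K_{\widetilde Y}-rE$ is nef, and all twisted sectors of $Y\setminus Z$ have age at least $1$.
\end{itemize}
The flip $Y'$ of $Y$ is obtained by contracting $E=Z\times\PP^{r-1}$ to $X\times\PP^{r-1}$, and $K_{\widetilde Y}-rE$ is the pullback of $K_{Y'}$. Thus (F3) says that $Y'$ is a minimal model with canonical singularities. For $r=1$, $Y$ is the blow-up of a minimal threefold along a copy of $X$ with normal bundle $V$. For $r=0$ we have $Y=Z=X$, and (F3) is empty.

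Define $\iota:H(X)\to H(Y)$ as follows. On $\one$ and $P$ it is the pullback to $Z$ followed by $j_*$. Over the $k$-th orbifold point of $X$, the line $T_x^*X\subset V_x$ is an isolated orbifold point of $Y$. Let $\one_{k,p}$ be the unit of its twisted sector lying over $\phi_{k,p}$. Put
\[
\iota(\phi_{k,p})=e^{-\pi\sqrt{-1}\,rp/a_k}\,\one_{k,p},\qquad h=c_1(\cO_Z(1)),\qquad \beta_X=j_*(h^r\cap[Z]).
\]

\subsubsection{The main results}

\begin{theorem}\label{t1}
Assume \textup{(F1)--(F3)}, and let $\s$ be the full set of descendant variables of $Y$. Then the function $\t\mapsto\cD_Y(\hbar;\s+\iota\t)$ solves the ADE-Toda hierarchy of $X$ with parameters
\[
\ep^2=(-1)^r\hbar,\qquad Q_X=e^{\pi\sqrt{-1}\,r\deg V}\,Q^{\beta_X}.
\]
\end{theorem}

For $r=0$ this is the theorem of \cite{MST}. Examples exist for every $X$ and every $r$ (Section \ref{sec:ex}). The statement covers all genera and all curve classes of $Y$. The descendants of classes outside $\iota(H(X))$ are parameters of the equations, as the higher descendants of $\one$ are in \cite{MST}. The nefness assumption cannot be dropped: the conclusion fails for the blow-up of $\PP^3$ along a line.

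In dimension three one can also blow up several curves that meet. The Dynkin diagram then comes from their intersections, and no orbifold points are needed. Let $M$ be a smooth projective threefold with $K_M$ nef. Let $C_1,\dots,C_N\subset M$ be smooth rational curves whose union is nodal, with dual graph a Dynkin diagram of type ADE. Let $Y$ be obtained by blowing up $C_1$, then the strict transform of $C_2$, and so on. Denote by $E_i$ the total transform of the $i$-th exceptional divisor and by $f_i$ the class of its general fiber.

Let $\mathfrak g$ be the Lie algebra of this diagram, with simple roots $\alpha_i$. The homogeneous realization of $\cV$ is the lattice vertex algebra
\[
\cV=\bigoplus_{n\in\Z^N}\C[y]\,e^{n_1\alpha_1}\cdots e^{n_N\alpha_N},\qquad y_{i,k}=\alpha_{i,-k}/k\quad(k\ge1).
\]

\begin{theorem}\label{t2}
Put $\ep^2=-\hbar$. There are non-zero constants $Q_{ij}$, depending only on the Novikov variables, such that
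\[
\tau_n=\prod_{i\le j}Q_{ij}^{n_in_j}\cdot\cD_Y\Big(\hbar;\ \s+\ep\sum_in_iE_i+\ep\sum_{i,k}k!\,y_{i,k}\,f_i\,z^{k-1}\Big),\qquad n\in\Z^N,
\]
is a tau-function of the homogeneous Kac--Wakimoto hierarchy of $\mathfrak g$.
\end{theorem}

In particular, every homogeneous hierarchy of type ADE, including $E_8$, is satisfied by the GW potential of a smooth projective threefold. We do not treat even dimensions, intersecting orbifold curves, or logarithmic flows.

\subsubsection{Outline of the proofs}
Both proofs have three steps. First, the nef canonical class forces many GW classes to vanish, so that the exceptional classes carry a cohomological field theory (CohFT) of their own. Second, we determine its quantum connection. For a flip it is the quantum connection of $X$. For a configuration it is built from $N$ copies of the connection of $\PP^1$. Third, we pass to higher genus by Teleman's classification \cite{Te}. Our CohFT has no flat unit, and the Euler field is not tangent to it, so its $R$-matrix has to be identified separately. We do this by adapting Teleman's argument with the stable cohomology of moduli spaces of curves.

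Several other ideas come from earlier work. Dimension counts in the degeneration formula were used for blow-ups and flops in \cite{Hu,HHKQ,LLW}. Our subquotient is analogous to Shoemaker's narrow cohomology, and Lemma \ref{local} is a form of quantum Serre duality (cf.\ \cite{Sh}). Genus-zero decomposition theorems are known for blow-ups \cite{Ir} and for local models of flips \cite{GYY}; we use the former to count eigenvalues. The deformation arguments follow the pattern of \cite{HM,IK}, and the product of vertex operators in Section \ref{sec:vop} resembles the free field formulas of quiver gauge theory \cite{KiP}.

Section \ref{sec:giv} fixes notation, and Section \ref{sec:red} contains the higher genus argument. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sec:flip} and \ref{sec:conf}. Section \ref{sec:ex} gives examples.

\section{Givental's formalism and the Hirota equations}\label{sec:giv}

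\subsection{The calibration operator}
Let $\xi$ be a formal point of the even part of $H=H(Y)$, and let $\Lambda=\C[\![Q,\xi]\!]$. Write $\bullet$ for the quantum product and $\lla\cdots\rra$ for the genus-zero correlators at $\xi$. Let $\cE$ be the Euler field, and put
\[
\cU=\cE\bullet,\qquad \rho=c_1(Y)\cup,\qquad \theta=\tfrac12\dim Y-\deg .
\]
For an operator $B$ put $\nabla_B=z\d_z+B/z-\theta$ and $B^\theta=B+[\theta,B]$. For a divisor $D$ let $\delta_DQ^\beta=(D\cdot\beta)Q^\beta$.

The calibration $S=1+\sum_{k\ge1}S_kz^{-k}$ is defined by $(S_{k+1}a,b)=\lla a\psi^k,b\rra$. It is symplectic and satisfies (see \cite{G})
\begin{equation}\label{S-eq}
z\d_vS=v\bullet S,\qquad z\delta_DS=D\bullet S-S\,(D\cup),\qquad \nabla_\cU\circ S=S\circ\nabla_\rho .
\end{equation}
In particular, $S_1$ is self-adjoint and
\begin{equation}\label{S1}
v\bullet=\d_vS_1,\qquad D\bullet=(D\cup)+\delta_DS_1,\qquad \cU=\rho+S_1^\theta .
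\end{equation}
If the eigenvalues of $\theta$ lie in $[-\frac12,\frac12]$, then $k+\operatorname{ad}\theta$ is invertible for $k\ge2$. In this case the last equation of \eqref{S-eq} determines $S$ from $S_1$.

Suppose that $\cU$ has distinct eigenvalues, and let $\mathsf u$ be their diagonal matrix. Then
\begin{equation}\label{R-eq}
\nabla_\cU\circ\sR=\sR\circ(z\d_z+\mathsf u/z)
\end{equation}
has a symplectic power series solution $\sR(z)$, unique up to the signs of its columns. The columns of $\sR(0)$ are orthonormal eigenvectors of $\cU$.

\subsection{Quantization}
Let $\eta$ be the pairing. Symplectic series $S$ in $z^{-1}$ and $R$ in $z$ act by \cite{G}
\begin{equation}\label{quant}
\widehat S^{-1}\mathcal F(\t)=e^{W(\t,\t)/2\hbar}\mathcal F([S\t]_+),\qquad
\widehat R\,\mathcal F(\t)=\big(e^{\hbar\mathsf V(\d,\d)/2}\mathcal F\big)(R^{-1}\t),
\end{equation}
where $W$ and $\mathsf V$ have generating series
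\[
W=\frac{S^T(z)S(w)-1}{z^{-1}+w^{-1}},\qquad \mathsf V=\frac{\eta^{-1}-(R^{-1}(z)\otimes R^{-1}(w))\,\eta^{-1}}{z+w}.
\]
We apply these formulas without a dilaton shift. They are unchanged when $\eta$ and $\hbar$ both change sign. This accounts for the signs of $\ep^2$ in our theorems.

Write $\mathcal F\sim\mathcal G$ if $\mathcal F/\mathcal G$ is the exponential of an affine function of $\t$. Equation \eqref{hqe} is a system of Hirota equations with constant coefficients. Each of them is a finite sum of terms $\mathsf P(\mathsf D_y)\,\tau_{n'}\cdot\tau_{n''}$ with $n'+n''$ fixed. Hence its solutions are preserved by translations of $\t$ and by $\sim$.

For $q=q_1z+q_2z^2+\cdots$ with $q_1$ invertible, let $\cK_q(\t)$ be the Witten--Kontsevich function, expanded at the point $q$ of the dilaton-shifted variables and normalized by $\cK_q(0)=1$. With $\hbar=\ep^2$, it is a power series in $\ep$ whose coefficients are polynomials in $\t/\ep$ and $q_1^{\pm1},q_2,q_3,\dots$.

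\subsection{A family of tau-functions}
Denote by $S^X(\vs;Q_X)$ the calibration of $X$ at $\vs\in H(X)$. Its coefficients are polynomials in $\vs$ and $Q_Xe^{\vs^P}$, where $\vs^P$ is the coefficient of $P$. We may therefore take $\vs$ and $Q_X\neq0$ in any field extension of $\C$ in which $e^{\vs^P/2}$ is defined.

\begin{lemma}\label{family}
Suppose that the operator $\cU$ of $X$ has distinct eigenvalues at $(\vs,Q_X)$, and let $\sR$ solve \eqref{R-eq}. Then for arbitrary $q^{(j)}$ with $q_1^{(j)}$ invertible, the function
\[
(\widehat{S^X})^{-1}\,\widehat\sR\,\prod_j\cK_{q^{(j)}}
\]
solves the ADE-Toda hierarchy of $X$ with parameters $(\ep,Q_X)$.
\end{lemma}

\begin{proof}
It suffices to treat formal $\vs$ and $Q_X$. Let $T\in zH(X)[z]$ be formal and put $(q^{(j)})=\sR^{-1}(T-z\one)$. By the Givental--Teleman formula for $X$ \cite{Te}, our function is then $\sim$ to a translate of $\cD_X$. It is a solution by the theorem of \cite{MST}. Each coefficient of \eqref{hqe} is a polynomial in finitely many of the $(q_1^{(j)})^{\pm1}$ and $q^{(j)}_k$. We have shown that it vanishes in a formal neighborhood of a point, so it is zero.
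\end{proof}

\section{Reduction to a semi-simple subquotient}\label{sec:red}

\subsection{The reduced theory}
Let $A\subset H$ be a graded subspace of even classes on which the pairing is non-degenerate. Let $J$ be the part of $A^\perp$ of degree $\ge\frac12\dim Y$, and $J_>$ the part of degree $>\frac12\dim Y$. Then $J^\perp=A\oplus J_>$. We assume that the GW classes $\Omega_{g,n,\beta}\in H^*(\overline{\cM}_{g,n})$ of $Y$ satisfy:
\begin{itemize}
\item[(V1)] A class with one insertion from $J$ and another from $J^\perp$ vanishes.
\item[(V2)] A class of positive genus with an insertion from $J$ vanishes.
\end{itemize}
By (V1), $J$ and $J^\perp$ are ideals for $\bullet$. By \eqref{S-eq} they are preserved by $S$. Thus $v\bullet$, $S$, $\rho$ and $\theta$ act on $J^\perp/J_>=A$, and they satisfy \eqref{S-eq} there. From now on these symbols denote the operators on $A$, unless stated otherwise.

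Let $F$ be an algebraic closure of the fraction field of $\Lambda$. Our last assumption is:
\begin{itemize}
\item[(S)] The algebra $A\otimes F$ has a unit, and $\cU$ has distinct eigenvalues on it.
\end{itemize}
The eigenlines of $\cU$ are then ideals, so the algebra is semi-simple.

\begin{proposition}\label{reduction}
Assume \textup{(V1), (V2)} and \textup{(S)}, and let $\sR$ solve \eqref{R-eq} on $A$. There are $\xi$ and $q^{(j)}$, depending on $\s$, such that
\[
\cD_Y(\hbar;\s+\t)\ \sim\ \widehat S^{-1}\,\widehat\sR\,\prod_j\cK_{q^{(j)}},\qquad \t\in A[z].
\]
\end{proposition}

Let $T=\sum_{k\ge1}T_kz^k$ be formal, with even coefficients in $H$. Let $\Omega_{g,n}$ be the CohFT of $Y$ at the point $\xi$, translated by $T$. In other words, we add markings carrying $T(\psi)$ and push forward along the map that forgets them. These classes also satisfy (V1) and (V2).

The diagonal of $H$ differs from the diagonal of $A$ by an element of $J\otimes H+H\otimes J$. Consequently, in the gluing formula at a node we may sum over a basis of $A$ alone, provided that each adjacent component has positive genus or an insertion from $A$. In particular, the $\Omega_{g,n}$ with $n\ge1$ restrict to a semi-simple CohFT on $A$ over $F[\![T]\!]$.

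Teleman's classification \cite{Te} does not require the unit to be flat. It says that a semi-simple CohFT is obtained by the action of a symplectic series $R(z)$ from a direct sum of rank one theories $c_j^{2g-2+n}\exp\sum_{k\ge1}c_{jk}\kappa_k$. The potentials of these rank one theories are functions $\cK_q$. Let $\ell_j(a,z)$ be the $j$-th component of $R^{-1}(z)a$. On the locus $\cM_{g,n}$ of smooth curves,
\begin{equation}\label{smooth}
\Omega_{g,n}(a_1,\dots,a_n)=\sum_j\Omega^{(j)}_{g,n},\qquad
\Omega^{(j)}_{g,n}=c_j^{2g-2+n}\,e^{\sum_kc_{jk}\kappa_k}\prod_i\ell_j(a_i,\psi_i).
\end{equation}

\subsection{The $R$-matrix}

\begin{lemma}\label{R-lemma}
The series $R$ is independent of $T$ and satisfies \eqref{R-eq}.
\end{lemma}

\begin{proof}
Fix a cohomological degree and take all genera large. In this range $H^*(\cM_{g,n})$ is the polynomial ring in the $\kappa_k$ and $\psi_i$ \cite{MW,Lo}. Let $v\in H$ be even, and write $a=(a_1,\dots,a_n)$ with $a_i\in A$.

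On $\cM_{g+g',n+1}$ the class $\Omega(a,v)$ is a polynomial in $\kappa$ and $\psi$. Consider the stratum where the $a_i$ lie on a smooth component of genus $g$ and $v$ lies on one of genus $g'$. The bundle of tangent directions at the two branches of the node maps to the boundary of a tubular neighborhood of this stratum. Under pullback to this bundle, $\kappa$ becomes $\kappa'+\kappa''$ and the $\psi$-classes at the node vanish. We compute the pullback by the gluing formula, summing over a basis of $A$, and apply \eqref{smooth} to the first component. Setting $\kappa''=0$ recovers the original polynomial. It therefore has the form
\[
\sum_je^{\sum_kc_{jk}\kappa_k}\prod_i\ell_j(a_i,\psi_i)\cdot(\text{a series in }\psi_{n+1}).
\]

Let $\pi$ be the universal curve over the moduli space of smooth $n$-pointed curves, with sections $\sigma_i$. Since $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, on the universal curve we have
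\[
\Omega(a,v)=\sum_j\pi^*\Omega^{(j)}(a)\,g_j(\psi_{n+1})+\sum_i\sigma_{i*}\gamma_i
\]
for some series $g_j$ and classes $\gamma_i$. Restriction to $\sigma_i$ gives
\[
\psi_i\gamma_i=\sum_jg_j(0)\,\Omega^{(j)}(a)-\Omega(a_1,\dots,v\bullet a_i,\dots,a_n),
\]
and this determines $\gamma_i$.

The derivative of $\Omega(a)$ with respect to $T_k$ in the direction $v$ is $\pi_*(\psi_{n+1}^k\Omega(a,v))$. The $\gamma_i$ do not contribute to it, because $\psi_{n+1}$ vanishes on the sections. At $T=0$, the derivative with respect to $\xi$ is $\pi_*\Omega(a,v)$.

We compare these expressions with the derivatives of \eqref{smooth}, taking $n=3$ and setting $\kappa_k=0$ for $k\ge1$. The $\ell_j$ form a basis of $A^*[\![z]\!]$. So if a variation $\dot\ell_j$ changes $\sum_jc_j^{2g+1}\ell_j^{\otimes3}$ by a combination of the $\ell_j^{\otimes3}$ with constant coefficients, then each $\dot\ell_j$ is a constant multiple of $\ell_j$. Here constant means independent of $z$. Modulo such multiples we obtain
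\[
\d_{T_k}\ell_j\equiv0,\qquad \d_v\ell_j(a)\equiv\frac{g_j(0)\,\ell_j(a)-\ell_j(v\bullet a)}{z}.
\]
In the first relation the multiple is zero, because $R(0)$ is orthogonal. Thus $R$ is independent of $T$.

Put $T=0$. By the dimension formula, the component of $\Omega_{g,n}(a)$ of degree $k$ is an eigenvector of $\d_\cE$ with eigenvalue $\sum\deg a_i+(g-1)\dim Y-k$. The same comparison gives $(\d_\cE+z\d_z)\ell_j(a)\equiv-\ell_j(\theta a)$. Combining this with the relation for $v=\cE$, we get
\[
\nabla_\cU\circ R=R\circ(z\d_z+\mathsf u/z+\mathsf c)
\]
with $\mathsf u$ and $\mathsf c$ diagonal and constant. The coefficient of $z^{-1}$ shows that $R(0)$ diagonalizes $\cU$. The coefficient of $z^0$ then shows that $-\mathsf c$ is the diagonal part of $R(0)^{-1}\theta R(0)$. This matrix is skew-symmetric, so $\mathsf c=0$.
\end{proof}

\subsection{From ancestors to descendants}

\begin{proof}[Proof of Proposition \ref{reduction}]
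Let $S^H$ be the calibration on all of $H$, and put ${\bf q}=\s-z\one$. There is a unique formal $\xi=\xi(\s)$ such that $[S^H{\bf q}]_+=T-z\one$ with $T\in zH[z]$. Let $\cA_\xi$ be the total ancestor potential. The ancestor--descendant relation \cite{G} gives
\[
\cD_Y(\hbar;\s+\t)\ \sim\ e^{W(\t,\t)/2\hbar}\,\cA_\xi\big(T+[S^H\t]_+\big).
\]
We have $[S^H\t]_+\in(A\oplus J_>)[z]$. By (V1), the component in $J_>$ contributes only a linear term to $\log\cA_\xi$. The form $W(\t,\t)$ can be computed from $S$ on $A$.

For $\t'\in A[z]$, the function $\cA_\xi(T+\t')$ is, up to a constant, the potential of the CohFT $\Omega$ on $A$. The unstable genus-zero terms vanish for dimension reasons, since $T$ is divisible by $z$. By Lemma \ref{R-lemma} this potential is a multiple of $\widehat\sR\prod_j\cK_{q^{(j)}}$.
\end{proof}

The $q^{(j)}$ have coefficients in $F[\![T]\!]$, but the potential of $\Omega$ has coefficients in $\Lambda[\![T]\!]$. We may thus verify the HQEs over $F[\![T]\!]$ and substitute $\xi(\s)$ and $T(\s)$ afterwards.

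\section{Flips over Fano orbifold curves}\label{sec:flip}

Assume (F1)--(F3) and $r\ge1$. Put $A=\iota(H(X))$. The sector $\one_{k,p}$ has age $r+p/a_k$, and
\[
\deg\iota a=r+\deg a,\qquad (\iota a,\iota b)=(-1)^r(a,b).
\]
We identify $A$ with $H(X)$, use the pairing of $H(X)$, and replace $\hbar$ by $\ep^2=(-1)^r\hbar$.

Since $c_1(Y)|_Z=h+c_1(V)+c_1(X)$ and $\int_Zh^{r+1}=-\deg V$, we have $c_1(Y)\cdot\beta_X=\chi$. Thus $\theta$ and $\rho$ on $A$ are the operators of $X$. Let $D$ be the pullback of an ample divisor under the morphism in (F2), and put $d=D\cdot\beta_X>0$. Then $D\cup$ acts on $A$ as $dP\cup$.

The classes in $J$ restrict to zero on the inertia stack of $Z$. Indeed, the non-isolated twisted sectors of $Z$ have dimension $r-1$ and age $1$ in $Y$. So in degrees $\ge r+\frac12$ only the point class of $Z$ and the $\one_{k,p}$ remain, and these are detected by pairing with $A$.

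\subsection{Degeneration and vanishing}
Degenerate $Y$ to $\widetilde Y\cup_E\overline N$, where $\overline N=\PP(N\oplus\cO)$. The degeneration formula \cite{Li,AF} expresses the virtual class as a sum over splittings of the curve. Each term is a product of virtual classes of connected relative maps to $(\widetilde Y,E)$ and $(\overline N,E)$, glued along the diagonal of the inertia stack of $E$. We call the pieces \emph{outer} and \emph{inner}, respectively.

We lift insertions by pullback from $Y$, so that insertions from $J$ lie on outer pieces. An insertion from $A$ also has a lift supported on $Z\subset\overline N$, which places it on an inner piece.

\begin{lemma}\label{outer}
Consider an outer piece of genus $g$ and class $\beta$, with $l$ contact points and $k$ insertions from $J$. Its contribution vanishes if $\beta\ne0$ and $k+l\ge2$, or if $g\ge1$ and $k+l\ge1$. Moreover, \textup{(V1)} and \textup{(V2)} hold.
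\end{lemma}

\begin{proof}
The virtual class is pulled back under the map forgetting an untwisted interior marking. We forget all such markings that do not carry the $k$ given classes. Let $\mu_i$ be the contact orders. After imposing the $k$ classes, and using (F3), the dimension is at most
\[
(2r-2)(1-g)-\big(r-\tfrac12\big)k+\sum_{i=1}^l\big(1-\operatorname{age}_E(i)-(r+1)\mu_i\big).
\]
The other twisted interior markings do not increase it, because their sectors are transverse to $E$ and so have age at least $1$.

Each summand is at most $-r$. This is clear if $\mu_i$ is an integer. Otherwise the contact point lies over an isolated orbifold point of $Y$. In that case $\operatorname{age}_E(i)=(r+1)p/a$ and $\mu_i\ge1-p/a$ for some $0<p<a$, where $a$ is the order of the point. So the dimension is at most $(2r-2)(1-g)-(r-\frac12)(k+l)$, which is negative in the stated cases.

It follows that a non-zero term with an insertion from $J$ consists of a single outer piece of genus zero. This proves (V2), and also (V1) when the second insertion is in $A$. If the second insertion is in $J_>$, only $\beta=0$ remains. In this case we keep one more marking for stability. The dimension is then at most $2r+1$ minus the sum of the two degrees, which is negative.
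\end{proof}

\subsection{The local model}
Define an operator $S_1^{\rm loc}$ on $H(X)$ by
\[
(S_1^{\rm loc}a,b)=(-1)^r\lla\iota a,\iota b\rra^{(\overline N,E)}.
\]
Here only maps without contact points are counted, $\iota a$ and $\iota b$ are supported on $Z$, and $\xi$ is pulled back from $Z$.

\begin{lemma}\label{local}
We have $S_1^{\rm loc}=S_1^X(\vs^{\rm loc};Q_X)$, where $\vs^{\rm loc}=S_1^{\rm loc}\one$ and $Q_X$ is as in Theorem \ref{t1}.
\end{lemma}

\begin{proof}
Vector bundles on $X$ with the same rank, degree and isotropy representations are deformation equivalent. We may therefore assume that $V=L\oplus\cO^{r}$, with $L=\det V$. The restriction of $K_{\widetilde Y}-rE$ to $Z\times\{{\rm pt}\}\subset E$ is the pullback of $K_X-\det V$. Hence $\deg L\le-\chi<0$, and the divisor $E\subset\overline N$ is nef. A connected curve that meets $Z$ and has degree zero on $E$ is thus disjoint from $E$.

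Let $(\C^*)^2$ act with weight $-m$ on $L$ and with an additional weight $w$ on $N$. The equivariant invariants of $(\overline N,E)$ are polynomials in $m$ and $w$. We compute them by localization \cite{GP,Liu} and first set $w=0$. Consider the genus-zero potential with insertions $\xi+\iota t$, modulo terms affine in $t\in H(X)$. Only maps to $Z$ contribute, with the twist $e(R\pi_*N)^{-1}$. The fixed components of $Z$ are $X=\PP(L)$, of class $\beta_X$, and $Z_0=X\times\PP^{r-1}$.

\emph{Vertices over $Z_0$.} On $Z_0$ the class $e(N)=(w-h)^r$ is divisible by $w$. At a stable vertex over $Z_0$, each edge and each insertion $\iota t$ contributes a factor $e(N)$. One such factor, at a point $p$, turns the twist into $e(R\pi_*N(-p))^{-1}$. Since $N|_{Z_0}$ is a subbundle of a trivial bundle, $N(-p)$ has no sections. This class is therefore $e(R^1\pi_*N(-p))$, a polynomial in $w$.

So a vertex at which the total number of edges and insertions $\iota t$ is $k$ contributes a multiple of $w^{k-1}$. The same holds for unstable vertices. The edge factors are polynomial in $w$, because $N$ is negative on edges, and the vertices over $X$ are regular at $w=0$. Consequently, at $w=0$ and modulo affine terms, only star-shaped graphs survive. They have one vertex over $X$, which carries all insertions $\iota t$. The legs of the star act on it as descendant insertions that do not depend on $t$.

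\emph{The vertex over $X$.} At $w=0$ the normal bundle of $X$ in $\overline N$ is $G\oplus G^\vee$, where $G=(L^{-1})^{\oplus r}$ has weight $m$. Serre duality and the residue sequence give
\[
\frac1{e(R\pi_*G)\,e(R\pi_*G^\vee)}=(-1)^{\operatorname{rk}R\pi_*G^\vee}\prod_{i=1}^n\operatorname{ev}_i^*e(G^{\rm inv})^{-1}\cdot e\big(R\pi_*(G\otimes(\omega_{\log}-\cO))\big).
\]
Here $G^{\rm inv}$ equals $G$ at untwisted markings and $0$ at twisted ones.

The class $\omega_{\log}-\cO$ vanishes rationally along the markings and the nodes. By Grothendieck--Riemann--Roch, the Chern character of the last complex is $\pi_*(\psi\operatorname{ch}G)$, where $\psi=c_1(\omega_{\log})$. Its Euler class is therefore
\[
m^{r(n-2)}\exp\Big(-\frac rm\,\pi_*\big(\psi\,c_1(L)\big)\Big).
\]
Since $c_1(L)^2=0$, the exponential amounts to translating the descendant variables by $-\frac rmc_1(L)z$.

For a map of degree $e$ with twisted markings $\phi_{k_i,p_i}$ we have
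\[
\operatorname{rk}R\pi_*G^\vee=r\Big(1+e\deg L-\sum_i(1-p_i/a_{k_i})\Big).
\]
For untwisted $a$ we have $\iota a|_X=(-1)^re(G)\,a$. The phases in $\iota$ and $Q_X$ are chosen so that every insertion $\iota t$ becomes $(-1)^rt$ and the degree is weighted by $Q_X^e$. Put $\nu=(-m)^r$. Modulo affine terms, the potential is then
\[
(-1)^r\nu^{-2}\,\mathcal F^X_0(\nu t+\t_0),
\]
where $\mathcal F_0^X$ is the genus-zero descendant potential of $X$ and $\t_0$ does not depend on $t$.

By the Dijkgraaf--Witten relation \cite{DW}, the two-point functions of $X$ at $\t_0$ equal those at a primary point $\vs$. This proves the equivariant version of the lemma. Since $\vs=S_1^{\rm loc}\one$ is polynomial in $m$, we may set $m=0$.
\end{proof}

\subsection{The quantum connection}
Grade $\Lambda=\prod_{k\ge0}\Lambda_k$ by the degree $D\cdot\beta$, and let $K$ be the fraction field of $\Lambda_0$. Let $\vs_0$ be the part of $\vs^{\rm loc}$ of degree zero.

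\begin{lemma}\label{initial}
The operator $S_1-S_1^X(\vs_0;Q_X)$ vanishes in degree $0$. Its matrix element between $P$ and $P$ vanishes in degrees $\le d$.
\end{lemma}

\begin{proof}
The curves in $\widetilde Y$ of $D$-degree zero lie in the fibers of $E\to X$, where $E$ is negative. So an outer piece with a contact point has positive $D$-degree. Hence $S_1=S_1^{\rm loc}$ in degree zero.

By Lemma \ref{outer}, each outer piece in a non-zero term has at most one contact point. A term contributing to $\lla\iota P,\iota P\rra$ thus has only one inner piece. This piece meets two different fibers over $X$, so its $D$-degree is at least $d$. In degrees $\le d$ there is no room for outer pieces, and $(S_1P,P)=(S_1^{\rm loc}P,P)$. Now apply Lemma \ref{local}, and note that $(S_1^XP,P)$ is divisible by $Q_X$.
\end{proof}

Let $\cU_0$ be the part of $\cU$ of degree zero. By \eqref{S1} and Lemma \ref{initial}, it is the Euler multiplication of $X$ at $(\vs_0,Q_X=0)$.

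\begin{lemma}\label{cyclic}
The algebra $A\otimes F$ has a unit. The components of $\vs_0$ are algebraically independent over $\C$. All eigenspaces of $\cU_0$ are one-dimensional.
\end{lemma}

\begin{proof}
Work in degree zero and put $\xi=0$. The twisted components of $\vs_0$ vanish, because a constant genus-zero map to $X$ cannot have exactly one twisted marking. The $P$-component vanishes by dimension. So $\vs_0=u\one$. Lines in the fibers of $Z$ are unobstructed, and there is one line through two points of $\PP^r$. Hence $u=\pm Q^{\rm line}\ne0$.

On $J$, and dually on $H/J^\perp$, the operator $c_1(Y)\bullet$ has no quantum corrections in degree zero, so it is nilpotent. Its generalized $u$-eigenspace in $H$ is therefore a unital ideal that lies in $J^\perp$ and maps isomorphically onto $A$. Thus $A$ has a unit at this point. The existence of $a\in A$ with $a\bullet$ invertible is an open condition, which proves the first claim.

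Since there is a unit, the map $a\mapsto a\bullet=\d_aS_1$ is injective. So the Jacobian of $\vs_0$ in the directions of $A$ is invertible. This proves the second claim.

For the third claim we may take a general point of $H(X)$. By mirror symmetry \cite{Ro,IST}, the quantum cohomology of $X$ is the Jacobian algebra of
\[
s_0+\sum_{k=1}^3p_k(x_k)-\frac{x_1x_2x_3}{Q_Xe^{s}},\qquad p_k(x)=x^{a_k}+\sum_{0<i<a_k}s_{k,i}x^i,
\]
and $\cE$ is the class of this function. At $Q_X=0$ the relations become $x_ix_j=0$ and $x_ip_i'(x_i)=x_jp_j'(x_j)$ for $i\ne j$, and
\[
\cE=s_0+\sum_kp_k(x_k)-x_1p_1'(x_1).
\]
For general parameters the algebra has one reduced point for each critical point of each $p_k$. The values of $\cE$ at these points are distinct and differ from $s_0$. The remaining factor is $\C[x]/(x^2)$, with $x=x_1p_1'(x_1)$, and there $\cE=s_0+2x$.
\end{proof}

\begin{proposition}\label{connection}
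We have $S=S^X(\vs;Q_X)$ for some $\vs$ whose part of degree zero is $\vs_0$.
\end{proposition}

\begin{proof}
It suffices to match $S_1$. We construct $\vs$ degree by degree, with coefficients in $\Lambda_k\otimes K$. Suppose that $S_1-S_1^X(\vs;Q_X)$ vanishes in degrees $<k$, where $k\ge1$, and let $\Sigma$ be its part of degree $k$. For both operators, the expressions \eqref{S1} for $\cU$ and $D\bullet$ commute. Subtracting these two identities gives
\begin{equation}\label{lin}
k\,[\cU_0,\Sigma]+d\,[\Sigma^\theta,P\cup]=0 .
\end{equation}
This equation is $K$-linear, so we may treat the entries of $\Sigma$ as elements of $K$.

We have $P\cup a=(a,P)P$, and $\cU_0P=uP$ for a scalar $u$. Applying \eqref{lin} to $P$ gives
\begin{equation}\label{linP}
k(\cU_0-u)\Sigma P=2d\,(\Sigma P,P)\,P .
\end{equation}
We claim that $(\Sigma P,P)=0$. For $k=d$ this follows from Lemma \ref{initial}. Suppose that $k\neq d$ and $(\Sigma P,P)\ne0$. The derivative $\Sigma'=\d_{Q_X}S_1^X(\vs_0;0)$ satisfies \eqref{linP} with $k=d$. Moreover $(\Sigma'P,P)\ne0$, because $\vs_0$ is general and the identity map of $X$ gives a non-zero invariant of degree one. Rescale so that $(\Sigma P,P)=(\Sigma'P,P)=1$. Then $k\Sigma P-d\Sigma'P$ lies in the kernel of $\cU_0-u$, which is spanned by $P$ by Lemma \ref{cyclic}. Pairing with $P$ gives $k=d$, a contradiction.

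Now \eqref{linP} shows that $\Sigma P$ is a multiple of $P$. The same then holds for $\Sigma^\theta P$. Since $\Sigma^\theta$ is self-adjoint, it commutes with $P\cup$, and \eqref{lin} becomes $[\cU_0,\Sigma]=0$. By Lemma \ref{cyclic}, $\Sigma$ is a polynomial in $\cU_0$. It is therefore multiplication by some $v$ in the quantum cohomology of $X$ at $(\vs_0,0)$. By \eqref{S1}, replacing $\vs$ by $\vs+v$ removes $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
The case $r=0$ is the theorem of \cite{MST}. Let $r\ge1$. Conditions (V1) and (V2) hold by Lemma \ref{outer}.

By Proposition \ref{connection}, $\cU$ is the Euler multiplication of $X$ at $(\vs,Q_X)$. The quantum cohomology of $X$ is generically semi-simple, so the discriminant of this operator is a non-zero polynomial in $\vs$ and $Q_Xe^{\vs^P}$. Its lowest coefficient in $Q_Xe^{\vs^P}$ does not vanish at $\vs_0$, by Lemma \ref{cyclic}. The same lemma provides the unit, so (S) holds.

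Proposition \ref{reduction} now shows that $\cD_Y(\hbar;\s+\iota\t)$ is $\sim$ to one of the functions in Lemma \ref{family}. \qed

\begin{remark}\label{several}
Theorem \ref{t1} also holds, for each component, when $Z$ is a disjoint union of suborbifolds as in \textup{(F1)}. Take $A$ to be the sum of the corresponding spaces. By Lemma \ref{outer} no invariant connects two different summands, so $S$ is block diagonal. The proof applies to each block, and the function in Proposition \ref{reduction} is a product over the blocks.
\end{remark}

\section{ADE configurations of rational curves}\label{sec:conf}

Let $\varpi:Y\to M$ be as in Theorem \ref{t2}. Let $A_i$ be the span of $E_i$ and $f_i$, and put $A=\bigoplus A_i$. Then $A^\perp=\varpi^*H(M)$, and $J$ consists of the pullbacks of classes of real degree at least $3$. Since $E_i\cdot f_j=-\delta_{ij}$, we reverse the sign of the pairing and put $\ep^2=-\hbar$. We identify $A_i$ with $H(\PP^1)$ by $E_i\mapsto\one$ and $f_i\mapsto P$.

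We have $K_Y=\varpi^*K_M+\sum E_i$. For $i<j$ we have $E_i^2E_j=0$ and $E_iE_j^2=-|C_i\cap C_j|$, and products of three distinct $E_i$ vanish. Together with adjunction on the centers, this shows that
\[
c_{ij}:=K_Y\cdot E_i\cdot E_j
\]
is the Cartan matrix $(\alpha_i|\alpha_j)$. On $A$ we therefore have $\rho E_j=\sum_ic_{ij}f_i$ and $\rho f_j=0$. Let $D$ be the pullback of an ample divisor on $M$. Then $D\cup E_i=(D\cdot C_i)f_i$ and $D\cup f_i=0$.

\subsection{Vanishing and semi-simplicity}

\begin{lemma}\label{van2}
Every GW class of $Y$ with $\beta\ne0$ and an insertion from $J$ vanishes. Conditions \textup{(V1), (V2)} and \textup{(S)} hold.
\end{lemma}

\begin{proof}
We use the symplectic construction of GW classes, which agrees with the algebraic one \cite{LT,Si}. Fix $g$ and $\beta$. By linearity, we may assume that the insertion is dual to the image $B\subset M$ of a closed oriented manifold of real dimension at most $3$. We choose $B$ disjoint from a closed neighborhood $U$ of $\bigcup C_i$. Perturb the complex structure of $M$ slightly and generically outside $U$. The result lifts to a tame almost complex structure on $Y$.

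Consider a pseudo-holomorphic stable map to $Y$ of genus $g$ and class $\beta$ that meets $B$. One of its components projects to a cover of a simple curve in $M$ that meets $B$. This simple curve has bounded genus and area, and it is not contained in $U$. For a sufficiently small perturbation its class is effective, by Gromov compactness. Hence it has $c_1\le0$.

For a generic perturbation, simple curves not contained in $U$ form moduli spaces of real dimension $2c_1$ \cite{MS}. So there are only countably many of the curves in question. Since $2+3<6$, we can move $B$ off all of them. This proves the first claim.

For $\beta=0$, condition (V1) holds because $J\cup J^\perp=0$. Condition (V2) holds because the terms of $e(\mathbb E^\vee\boxtimes T_Y)$ of degree at most one on $Y$ are divisible by $\lambda_g^2=0$.

Iritani's theorem \cite[Corollary 1.2]{Ir} identifies the quantum cohomology of the blow-up of a threefold along a curve with the direct sum of the quantum cohomologies of the threefold and of the curve. The identification uses an extension of the Novikov ring and an invertible change of variables, and it preserves the Euler fields. Each of our blow-ups thus adds two new eigenvalues. So $\cE\bullet$ has at least $2N+1$ distinct eigenvalues on $H$.

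On $J$ and on $H/J^\perp$ the product is classical, and the only eigenvalue is the coefficient of $\one$ in $\xi$. Hence $\cU$ has $2N$ distinct eigenvalues on $A$, all different from this one. The sum of the corresponding eigenspaces in $H$ is a unital ideal isomorphic to $A$. This proves (S).
\end{proof}

\subsection{Factorization of the calibration}
Let $K$ be the Novikov field of the lattice $\bigoplus\Z f_i$ with respect to a general K\"ahler class, and extend the coefficients of $\Lambda$ to $K$. Grade $\Lambda$ by $D\cdot\beta$ plus the degree in $\xi$. Let $\delta$ be the grading derivation and $\mathfrak m$ the ideal of positive degree. Modulo $\mathfrak m$, only curves contracted by $\varpi$ are counted.

A connected contracted curve that meets a general fiber $f_i$ covers that fiber. So $\langle f_i,f_j\rangle_\beta=0$ for contracted $\beta$, while $\langle f_i\rangle_\beta$ is $-1$ for $\beta=f_i$ and $0$ otherwise. It follows that
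\[
\cU\equiv u+\rho\pmod{\mathfrak m},\qquad u|_{A_i}=u_i:=-Q^{f_i}.
\]
By \eqref{S-eq}, the reduction $S_\circ$ of $S$ modulo $\mathfrak m$ has the form
\[
S_\circ f_j=e^{u_j/z}f_j,\qquad S_\circ E_j=e^{u_j/z}E_j+\sum_i\big(s_{ij}z^{-1}+O(z^{-2})\big)f_i .
\]
The $s_{ij}$ are Novikov series without constant term.

Let $\cU_\circ$ be the block diagonal part of $u+\rho$. Define $R_\circ$ by
\begin{equation}\label{R0}
R_\circ f_j=f_j,\qquad R_\circ E_j=E_j+\sum_{i\ne j}r_{ij}(z)f_i,\qquad r_{ij}(z)=-c_{ij}\sum_{k\ge0}z^k\,\d_{u_i}^{k+1}\log(u_i-u_j).
\end{equation}
One checks that $r_{ij}(z)+r_{ji}(-z)=0$ and $z(zr_{ij})'+(u_i-u_j)r_{ij}+c_{ij}=0$. These identities say that $R_\circ$ is symplectic and that $\nabla_{u+\rho}\circ R_\circ=R_\circ\circ\nabla_{\cU_\circ}$. Both $S_\circ$ and $R_\circ$ commute with $D\cup$.

\begin{proposition}\label{factor}
There is a symplectic $\overline R\in\operatorname{GL}(A)(\Lambda[\![z]\!])$ such that
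\[
S\,S_\circ^{-1}R_\circ=\overline R\cdot\bigoplus_iS^{\PP^1}(\vs_i;Q_i),
\]
where $\vs_i$ and $Q_i$ have coefficients in $\mathfrak m$, and each $Q_i$ is non-zero and independent of $\xi$. Moreover $\sR=\overline R\cdot\bigoplus_i\sR_i$, where $\sR_i$ solves \eqref{R-eq} for $\PP^1$ at $(\vs_i,Q_i)$.
\end{proposition}

\begin{proof}
Put $S'=SS_\circ^{-1}$ and $\mathcal C=(D+\xi)\bullet$. Then $S'\equiv1$ and $\mathcal C\equiv D\cup$ modulo $\mathfrak m$, and
\[
z\delta S'=\mathcal CS'-S'(D\cup).
\]
Since $D\cup$ is nilpotent, each graded piece of $S'$ is a polynomial in $z^{-1}$. Solving degree by degree, we obtain a unique factorization $S'R_\circ=\overline R\,\overline S$, where $\overline R$ is a series in $z$, and $\overline S=1+\Sigma z^{-1}+\cdots$ is congruent to $1$ modulo $\mathfrak m$. By uniqueness both factors are symplectic.

We have $\overline R^{-1}\nabla_\cU\overline R=\overline S\,\nabla_{\cU_\circ}\overline S^{-1}$. Comparing powers of $z$ shows that both sides equal $\nabla_{\overline\cU}$, where $\overline\cU=\cU_\circ+\Sigma^\theta$. The same argument applies to $z\delta-\mathcal C$ and $z\d_v-v\bullet$. It shows that $\overline R(0)$ conjugates $\cU$, $\mathcal C$ and $v\bullet$ to
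\[
\overline\cU,\qquad (D\cup)+\delta\Sigma,\qquad \d_v\Sigma .
\]
In particular these three operators commute.

Suppose that $\Sigma$ is block diagonal in degrees $<k$, and let $\Sigma_k$ be its off-diagonal part in degree $k$. Then
\[
k[\cU_\circ,\Sigma_k]+[\Sigma_k^\theta,D\cup]=0 .
\]
The operator $k\operatorname{ad}u$ is invertible on off-diagonal matrices, and the other terms strictly lower the $\operatorname{ad}\theta$-weight. So $\Sigma_k=0$, and by induction $\Sigma$ is block diagonal.

Since $\Sigma$ is self-adjoint, its blocks in the bases $E_i,f_i$ have the form
\[
\Sigma|_{A_i}=\begin{pmatrix}x_i&b_i\\ x'_i&x_i\end{pmatrix},\qquad\text{so that}\qquad
\overline\cU|_{A_i}=u_i+\begin{pmatrix}x_i&2b_i\\2&x_i\end{pmatrix}.
\]
The first matrix is $S_1^{\PP^1}(\vs_i;Q_i)$ for $\vs_i=x_i\one+x_i'P$ and $Q_i=b_ie^{-x'_i}$. The equation in $z$ determines $\overline S$ from $\Sigma$, so $\overline S=\bigoplus_iS^{\PP^1}(\vs_i;Q_i)$.

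By (S), $b_i\ne0$. The relation $[\overline\cU,\d_v\Sigma]=0$ gives $\d_vb_i=b_i\d_vx_i'$, that is, $\d_vQ_i=0$. The last claim follows from the uniqueness of solutions of \eqref{R-eq}.
\end{proof}

\subsection{Vertex operators}\label{sec:vop}
Let $\cV_i\subset\cV$ be the vertex subalgebra of the lattice $\Z\alpha_i$, and let $\mathcal Y$ be the state-field correspondence. For $v_i\in\cV_i$ put
\[
\Phi(v_1,\dots,v_N)=\mathcal Y(v_1,u_1)\cdots\mathcal Y(v_N,u_N)|0\rangle .
\]
Its coefficients are rational functions of the $u_i$, and we regard them as elements of $K$. The map $\Phi$ extends to $\mathfrak m$-adic limits of such vectors.

\begin{lemma}\label{fusion}
If each $\tau^{(i)}$ satisfies \eqref{hqe} in $\cV_i$ for $\mathfrak{sl}_2$, then $\Phi(\tau^{(1)},\dots,\tau^{(N)})$ satisfies \eqref{hqe} for $\mathfrak g$.
\end{lemma}

\begin{proof}
The kernel of the operator in \eqref{hqe} is the $\widehat{\mathfrak g}$-submodule of $\cV\otimes\cV$ generated by $|0\rangle\otimes|0\rangle$ \cite[\S14.12]{Kac}. This is the vertex subalgebra generated by the diagonal copy of $\mathfrak g$. It contains the corresponding subalgebra of $\cV_i\otimes\cV_i$, and hence all homogeneous components of $\tau^{(i)}\otimes\tau^{(i)}$. The tensor square of $\Phi(\tau^{(1)},\dots,\tau^{(N)})$ is
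\[
\mathcal Y(\tau^{(1)}\otimes\tau^{(1)},u_1)\cdots\mathcal Y(\tau^{(N)}\otimes\tau^{(N)},u_N)\,|0\rangle\otimes|0\rangle,
\]
so its homogeneous components lie in the same subalgebra.
\end{proof}

Put $\t(n,y)=\ep\sum_in_iE_i+\ep\sum_{i,k}k!\,y_{i,k}f_iz^{k-1}$ and $y_i(\lambda)=\sum_{k\ge1}y_{i,k}\lambda^k$.

\begin{lemma}\label{match}
Let $\cZ_i$ be a polynomial function on $A_i[z]$, and put $v_i=\cZ_i(\t(n,y))\,e^{n_i\alpha_i}$. Then
\[
\Phi(v_1,\dots,v_N)=\prod_{i<j}(u_i-u_j)^{c_{ij}n_in_j}\,e^{-\frac12\sum s_{ij}n_in_j}\,\Big(\widehat S_\circ^{-1}\widehat R_\circ\prod_i\cZ_i\Big)(\t(n,y))\;e^{n_1\alpha_1}\cdots e^{n_N\alpha_N}.
\]
\end{lemma}

\begin{proof}
Put $B_i=n_i+\sum_{k\ge1}\frac1{k!}\d_{y_{i,k}}\d_{u_i}^k$. The coefficient of $e^{n_1\alpha_1}\cdots e^{n_N\alpha_N}$ on the left is obtained from $\prod_i\cZ_i$ in three steps:
\begin{enumerate}
\item apply $\exp\sum_{i<j}c_{ij}B_iB_j\log(u_i-u_j)$, where the $u$-derivatives act on the logarithm;
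\item substitute $y_i(\lambda)\mapsto y_i(\lambda+u_i)-y_i(u_i)$;
\item multiply by $\exp\sum_in_iy_i(u_i)$.
\end{enumerate}
To see this, take $v_i=\exp(\sum_am_ay_i(x_a))\,e^{n_i\alpha_i}$ with integers $m_a$ of sum $n_i$. Such a vector is proportional to a product of lattice vertex operators applied to the vacuum, and the rule is the usual formula for that product. The Taylor coefficients of these vectors span $\cV_i$.

By \eqref{R0}, the bivector $\mathsf V$ of $R_\circ$ is
\[
\sum_{i\ne j}\frac{r_{ij}(z)+r_{ji}(w)}{z+w}\,f_i\otimes f_j=\sum_{i\ne j}c_{ij}\sum_{k,l\ge0}z^kw^l\,\d_{u_i}^{k+1}\d_{u_j}^{l+1}\log(u_i-u_j)\,f_i\otimes f_j .
\]
This gives the second-order terms in step (1). The substitution $\t\mapsto R_\circ^{-1}\t$ gives the first-order terms. The terms of order zero give the product in the statement. Finally, $\t\mapsto[S_\circ\t]_+$ is step (2), and the form $W$ of $S_\circ$ satisfies
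\[
W(\t,\t)/2\ep^2=\sum_in_iy_i(u_i)+\tfrac12\sum_{i,j}s_{ij}n_in_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{van2}, Proposition \ref{reduction} applies. By Proposition \ref{factor} we have $(S')^{-1}\overline R=R_\circ\overline S^{-1}$. The quantizations of these four operators act on the $\mathfrak m$-adic completion of the polynomials in $\t/\ep$. The two quantized products conjugate linear Hamiltonians in the same way, so they differ by a scalar. Hence
\[
\cD_Y(\hbar;\s+\t)\ \sim\ \widehat S_\circ^{-1}\widehat R_\circ\prod_i\cZ_i,\qquad
\cZ_i=\widehat{S^{\PP^1}}(\vs_i;Q_i)^{-1}\,\widehat\sR_i\,\big(\cK_{q^{(2i-1)}}\cK_{q^{(2i)}}\big).
\]

Apply Lemma \ref{family} with $X=\PP^1$, for which $\sigma_b=1$. It shows that
\[
\tau^{(i)}=\sum_{n_i\in\Z}(\pm Q_i)^{n_i^2/2}\,\cZ_i(\t(n,y))\,e^{n_i\alpha_i}
\]
satisfies \eqref{hqe} in $\cV_i$. The sign depends only on the choice of the lattice cocycle. For fixed $n_i$, the coefficient of each monomial in $\ep$ and $T$ is a finite linear combination of $\mathfrak m$-adic limits of polynomials in $y$. So Lemmas \ref{fusion} and \ref{match} apply. They give the theorem with
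\[
Q_{ii}=(\pm Q_ie^{-s_{ii}})^{1/2},\qquad Q_{ij}=(u_i-u_j)^{c_{ij}}e^{-s_{ij}}\quad(i<j).
\]
These constants are non-zero and independent of $\s$, by Proposition \ref{factor}. \qed

\section{Examples}\label{sec:ex}

\subsection{Threefolds}
Take a surface of large degree in $\PP^3$ with a single Du Val singularity of a given type, and let $\mathsf S$ be its minimal resolution. Then $K_{\mathsf S}$ is nef. The product of $\mathsf S$ with an elliptic curve contains a configuration as in Theorem \ref{t2}.

If we contract the three legs of the configuration in $\mathsf S$, we get an orbifold surface containing $X$ with normal bundle $K_X$. Blowing up a copy of $X$ in its product with an elliptic curve gives an example of Theorem \ref{t1} with $r=1$.

\subsection{Arbitrary odd dimension}
Fix $X$ and $r\ge1$. Put $V=K_X\oplus\cO(-1)^{\oplus r}$, where $\cO(-1)$ is pulled back from the coarse curve, and form $Z\subset\overline N$ as above. The twisted sectors of $\overline N\setminus Z$ have age $1$, except for those contained in the divisor at infinity. The latter are disjoint from the others. Near them we replace $\overline N$ by a projective resolution of its coarse space, and call the result $\mathsf W$.

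Since $N^\vee$ is ample, there is a projective contraction of $\mathsf W$ that contracts only $Z$, to a point. Let $\mathsf H$ be the pullback of an ample divisor. Let $Y\to\mathsf W$ be the double cover branched along a general member of $|2k\mathsf H|$, with $k\gg0$. It contains two copies of $Z$ with normal bundle $N$. The contraction and the projection to $X$ together give (F2).

Near the exceptional divisor, the class $K_{\widetilde{\mathsf W}}-rE$ is the pullback of the ample class $\cO(r)\boxtimes\cO(1)$ on $X\times\PP^{r-1}$. It is therefore semi-ample relative to the contraction, and it becomes nef after adding $k\mathsf H$. This gives (F3). By Remark \ref{several}, $\cD_Y$ solves the ADE-Toda hierarchy of $X$.

\subsection{The first equation}
For $X=\PP^1$ the first equation of the hierarchy is the Toda equation. Its genus-zero part is
\begin{equation}\label{toda}
(-1)^r\lla\iota P,\iota P\rra=Q_X\exp\big((-1)^r\lla\iota\one,\iota\one\rra\big).
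\end{equation}

We can check the signs directly. Take $V=\cO(-1)^{\oplus(r+1)}$, so that $Z=\PP^1\times\PP^r$ and $\beta_X$ is the class of the graph of a map $\PP^1\to\PP^r$ of degree $r$. Such maps with two prescribed values form an open subset of $\PP^{r^2}$. The obstruction bundle $H^1(N)$ extends to this space as $\cO(-1)^{\oplus r^2}$. Its Euler number is $(-1)^r$, in agreement with the coefficient of $Q^{\beta_X}$ predicted by \eqref{toda}.

Finally, let $Y$ be the blow-up of $\PP^3$ along a line. It satisfies all our assumptions except nefness. Its effective curve classes are generated by the fiber $f=\iota P$ and by $[{\rm line}]-f$, on which $c_1$ takes the values $1$ and $3$. So only the class $2f$ could contribute to $\lla f,f\rra$ at $\xi=0$. Its contribution is zero, because two different fibers are disjoint. This contradicts \eqref{toda} for every $Q_X\ne0$, so the nefness assumption in Theorem \ref{t1} cannot be omitted.

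\end{document}
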